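# Exact Degeneracy From Symmetry Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2+1 dimensional supergravity the conical field of a mass obstructs the supercharges, and this has been expected to split bosons from their fermionic partners. We show that two localized massive bodies always admit a gauge invariant fermionic operator that squares to one and commutes with both masses and with the energy. The construction is exact in Newton's constant and in the velocities. For any number of slow superparticles we obtain the spin-dependent interaction to all orders in the deficit angles. It contains a gravitino exchange term absent from the quantization rule of Cornalba and Wilczek. In supersymmetric hydrogen the splittings that remain are between different supermultiplets.

---

A symmetry of the vacuum can fail to act on excited states because their long-range fields leave no way to define its generators. Witten observed that this happens to supersymmetry in 2+1 dimensions [1]. A mass makes space conical, and a cone has no covariantly constant spinor [2]. Becker, Becker and Strominger found accordingly that an isolated soliton has no normalizable fermion zero mode [3].

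Cornalba and Wilczek turned the obstruction into a calculation of energy levels [4]. They treated a light particle bound to a very heavy one. For two particles with deficit angles $\delta_i=2\pi\alpha_i$ and spins $\hat s_i$ they also stated the rule

$$
l=\frac{n+\alpha_1\hat s_2+\alpha_2\hat s_1}{1-\max(\alpha_1,\alpha_2)},\qquad n\in\mathbb Z, \tag{1}
$$

for the relative angular momentum, leaving frame dragging aside. They expected self-energy graphs to produce further splittings at higher order in $G$.

Here we go to all orders in $G$ and to arbitrary mass ratio. Let particle $i$ be a supermultiplet with spins $\hat s_i=s_i\pm\frac14$. We shall find that the rule for slow motion is

$$
l_\pm=\frac{n+\alpha_1s_2+\alpha_2s_1\pm\frac14(\alpha_1+\alpha_2)}{1-\alpha_1-\alpha_2}. \tag{2}
$$

Equation (1) generically gives four towers of levels, and (2) gives two. For comparable masses they differ already at first order in $G$, because the particles exchange gravitini. We derive the corresponding law for $N$ particles as well. Behind it is a more general fact, which holds at any velocity and for bodies of any internal structure: the obstruction does not separate the masses of superpartners.

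The bosonic two-body problem, including the appearance of the total deficit in the denominator of (2), is well understood [5]. In supergravity, earlier work treated the scattering of test particles and the Casimir invariants of a pair [6]. Valtancoli constructed classical solutions and identified the fermionic coordinate of a particle with the fixed point of its monodromy [7], an idea we use below. With relaxed boundary conditions at null infinity there are super-BMS charges that commute with the energy [8]. Those charges act on boundary gravitini. We keep the strict conical boundary conditions of [1,2], which freeze such modes, and the degeneracy we find lies in the bulk.

*The relative supercharge:*

We use $\mathcal N=1$ Poincaré supergravity in Chern–Simons form [9], with $\hbar=c=1$ and $\kappa=8\pi G$. Write the dreibein as a real one-form $\tau$ (time) and a complex one-form $e$ (space). Write the spin connection $\omega$ as a real form $a$ (rotations) and a complex form $b$ (boosts). The two real components of a Majorana spinor combine into $\xi=\xi^1+i\xi^2$, with

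$$
D\xi=d\xi+\tfrac i2\,a\,\xi+\tfrac12\,b\,\bar\xi .
$$

With $\epsilon_{12}=\epsilon^{12}=1$ and orientation $dt\,dx\,dy$, the action is

$$
S=-\frac1\kappa\int\Big[\tau\wedge\big(da+\tfrac i2\bar b\wedge b\big)+{\rm Im}\,\big(\bar e\wedge(db+ia\wedge b)\big)\Big]
+\frac i2\int\epsilon_{\rho\sigma}\psi^\rho\wedge(D\psi)^\sigma-\int H\,dt+S_{\rm matter}. \tag{3}
$$

Space is asymptotically a cone at rest, with deficit $\delta<2\pi$, and the boundary term is the energy $H=\delta/\kappa$. The fields $b$ and $\psi$ vanish near infinity, and gauge transformations are trivial there.

By a *body* we mean any matter confined to a disc. We need only the following properties of the theory outside the discs. The constraints make $\omega$ flat and impose $D\psi=0$. Local supersymmetry shifts $\psi$ by $D\lambda$ and leaves $\omega$ alone, while local translations affect neither. Since $\omega$ is conjugate to the dreibein, it commutes with itself and with $\psi$. Finally, the kinetic term $-\frac i2\int\epsilon_{\rho\sigma}\psi^\rho\wedge\dot\psi^\sigma$ gives $\{\psi_x^\rho(\mathbf x),\psi_y^\sigma(\mathbf x')\}=-\epsilon^{\rho\sigma}\delta^2(\mathbf x-\mathbf x')$. For two short arcs this says

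$$
\Big\{\int_c\psi^\rho,\int_{c'}\psi^\sigma\Big\}=-\epsilon^{\rho\sigma}\,(c\cdot c'), \tag{4}
$$

where $c\cdot c'$ is the oriented intersection number.

A spinor carried counterclockwise around a body $A$ is multiplied by

$$
u_A=\Lambda_A\,e^{I\delta_A/2}\,\Lambda_A^{-1},\qquad 0<\delta_A<2\pi . \tag{5}
$$

Here $I=-\epsilon$ is the real $2\times2$ matrix of multiplication by $i$, and $\Lambda_A\in SL(2,\mathbb R)$ is the boost from the rest frame of the body. Its mass is $M_A=\delta_A/\kappa$. This is an operator, and it includes all binding energy and self-energy inside the disc.

The obstruction to supersymmetry is the statement that $u_A-1$ is invertible. For the same reason, the equation $D\theta_A=\psi$ has exactly one single-valued solution on a circle $c_A$ around the body. Start the circle at a point $p_A$, and transport each integrand back along it to $p_A$. Then $\oint D\theta_A=(u_A^{-1}-1)\theta_A(p_A)$, so that

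$$
\theta_A(p_A)=(u_A^{-1}-1)^{-1}\oint_{c_A}\psi . \tag{6}
$$

Under local supersymmetry $\theta_A\to\theta_A+\lambda$. With only one body present, $\theta_A$ can be gauged away.

Now let there be a second body $B$. Join $p_A$ to $p_B$ by a simple path $\gamma$, so that $c_A$, $\gamma$ and $c_B$ form a dumbbell, and define

$$
\Theta=\theta_A(p_A)+\int_\gamma\psi-\theta_B(p_B). \tag{7}
$$

The three terms are referred to a frame parallel along $\gamma$, which is in turn tied by parallel transport to the frame at infinity. This makes $\Theta$ invariant under local Lorentz transformations. Its supersymmetry variation is $\lambda(p_A)+\int_\gamma D\lambda-\lambda(p_B)=0$. By the constraints it is unchanged when the dumbbell is deformed. It is therefore an observable. It is linear in $\psi$, with coefficients that depend only on $\omega$, so it has no ordering ambiguity.

Its algebra follows from counting intersections, a standard method for holonomies and for twisted cycles [10]. Let $\gamma$ run from $A$ on the left to $B$ on the right. Represent the first factor of $\{\Theta^\rho,\Theta^\sigma\}$ by a deformed dumbbell, with larger circles $c_A'$, $c_B'$ and with its path just below $\gamma$. There are exactly two crossings.

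The circle $c_A'$ crosses $\gamma$ just after it starts, with $c_A'\cdot\gamma=-1$ and no transport factor. The circle $c_B'$ crosses $\gamma$ just before it ends, with $c_B'\cdot\gamma=+1$ and transport factor $u_B^{-1}$. From (4), (6) and (7), the matrix of anticommutators is

$$
\Big[(u_A^{-1}-1)^{-1}+(u_B^{-1}-1)^{-1}u_B^{-1}\Big]\epsilon
=\frac12\left[\frac{1+u_A}{1-u_A}+\frac{1+u_B}{1-u_B}\right]\epsilon .
$$

By (5), $(1+u)/(1-u)=\cot(\delta/4)\,\Lambda I\Lambda^{-1}$. Using $\Lambda^{-1}\epsilon=\epsilon\Lambda^T$ and $I\epsilon=1$, we obtain

$$
\{\Theta^\rho,\Theta^\sigma\}=\frac12\Big[\cot\frac{\delta_A}4\;\Lambda_A\Lambda_A^T+\cot\frac{\delta_B}4\;\Lambda_B\Lambda_B^T\Big]^{\rho\sigma}. \tag{8}
$$

The right side is positive definite for all allowed masses and all velocities. It depends only on $\omega$, and so commutes with $\Theta$. We may therefore normalize one component:

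$$
\Gamma=\frac{\Theta^1}{\sqrt{\tfrac12\{\Theta^1,\Theta^1\}}},\qquad \Gamma^2=1,\qquad
[\Gamma,M_A]=[\Gamma,M_B]=[\Gamma,H]=0. \tag{9}
$$

The commutators vanish because the masses and the energy are functions of $\omega$. Moreover $\Gamma$ commutes with every bosonic observable internal to either body, since the supports are disjoint.

It remains to consider large diffeomorphisms, which change the homotopy class of $\gamma$. For two bodies they are generated by the twist that carries one around the other. The twist advances the direction $\varphi$ of the relative motion, followed continuously, by $2\pi-\delta$; this is the identification that makes the relative motion conical [5]. We fix it by requiring $0\le\varphi<2\pi-\delta$, or half that range for identical bodies. Both $\varphi$ and $\delta$ are read from the Lorentz holonomies, so $\Gamma$ preserves the condition. We have shown the following.

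*For two bodies of any constitution and any relative velocity, every joint spectral subspace of $M_A$, $M_B$ and $H$ consists of a bosonic and a fermionic part, which are exchanged by the unitary operator $\Gamma$.*

To see that this excludes splitting, suppose a body has $n_+(M)$ bosonic and $n_-(M)$ fermionic levels at mass $M$. At fixed holonomies, the excess of bosonic over fermionic two-body states is the product of the two differences $n_+-n_-$. By (9) it vanishes. Taking $B$ to be a copy of $A$, at the same mass, gives $n_+(M)=n_-(M)$. The argument never looks inside the discs, so it applies also to the self-energy effects anticipated in [4].

A body alone in the universe has no dumbbell and no partner, in agreement with [1,3]. The partner has not moved to a different mass. It appears, exactly degenerate, once another mass is present. Non-abelian vortices and gravitating bosons behave analogously, in that the obstructed symmetry returns as a quantum double acting on several bodies [11].

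For $N$ bodies, let $\Theta_k$ join a circle enclosing the first $k$ bodies and their dumbbells to a circle around body $k+1$. Suppose each such cluster has a holonomy of the form (5). Different dumbbells are disjoint, so different $\Theta_k$ anticommute, and each obeys (8). They generate a positive Clifford algebra with $2(N-1)$ generators, whose irreducible representation has dimension $2^{N-1}$. Braiding mixes the dumbbells. We next work out its effect for slow motion.

*Slow motion:*

Take $N$ distinguishable point superparticles, with spins $s_i\pm\frac14$ [12]. Put $\alpha_i=\kappa m_i/2\pi$ and $\alpha=\sum_i\alpha_i<1$. Local super-Poincaré transformations let us place each particle at rest at the origin of its local superspace. Its fermionic coordinate is then absorbed into $\psi$, and its action is $\int(-m_i\tau+s_ia)$.

We let the typical velocity $v$ tend to zero at fixed $\alpha_i$. Related limits of the field equations and of the Chern–Simons action appear in [13]. Quantum orbits have size $1/v$ and period $1/v^2$, so we substitute

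$$
e\to e/v,\qquad b\to vb,\qquad \tau\to dt/v^2+\tau' .
$$

The leading part of $\tau$ is exact because the torsion equation makes $d\tau$ of order one. At order $v^{-2}$, the term $dt\wedge da$ cancels the boundary term and only the constant rest energy remains. Up to $O(v)$, the rest of the action is

$$
\begin{aligned}
S_0={}&-\frac1\kappa\int\Big[\tau'\wedge da+\tfrac i2\,dt\wedge\bar b\wedge b+{\rm Im}\,\big(\bar e\wedge(db+ia\wedge b)\big)\Big]\\
&+\frac12\int\bar\psi\wedge\big(d\psi+\tfrac i2a\wedge\psi\big)+\sum_i\int(-m_i\tau'+s_ia).
\end{aligned} \tag{10}
$$

The multiplier $\tau'$ makes $a$ flat, with circulation $-2\pi\alpha_i$ around world line $i$. The time components of $b$, $e$ and $\psi$ make $e$, $b$ and $\psi$ covariantly closed on each slice. Thus $e$ describes a flat surface with $N$ conical points. By uniformization [14] there is a complex coordinate $\zeta$ in which

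$$
e=\prod_i|\zeta-z_i|^{-\alpha_i}\,d\zeta,\qquad a=-d\Phi,\qquad \Phi=\sum_i\alpha_i\arg\big(\zeta-z_i(t)\big). \tag{11}
$$

The positions $z_i$ are defined up to a common translation.

Let $\mathcal H_\nu$ be the space of one-forms on the punctured plane that are closed under $d+i\nu a$, modulo exact ones. After gauge transformations are divided out, $e,b\in\mathcal H_1$ and $\psi\in\mathcal H_{1/2}$. For these charges there is no covariantly constant function near any particle or near infinity. Hence every class has a representative of compact support, and the Euler characteristic gives $\dim_{\mathbb C}\mathcal H_\nu=N-1$. On such representatives define

$$
(\eta,\eta')=\frac i2\int\bar\eta\wedge\eta' .
$$

The dumbbell periods $\Theta_k[\eta]$, defined as in (7), are coordinates on $\mathcal H_\nu$. The fermion kinetic term is $i(\psi,\dot\psi)$, and anticommutators are the inverse of the kinetic form. Equation (8) with $\Lambda=1$ is therefore the case $\nu=\frac12$ of

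$$
(\eta,\eta)=\sum_{k=1}^{N-1}\frac{|\Theta_k[\eta]|^2}{\cot\pi\nu(\alpha_1+\dots+\alpha_k)+\cot\pi\nu\alpha_{k+1}} . \tag{12}
$$

The count of intersections did not depend on the values of the angles, so (12) holds also for $\nu=1$. Both forms are positive when $\alpha<1$. For $\nu=1$ this is the area form known from the geometry of cone metrics [15].

Let $\nabla$ be the flat connection on $\mathcal H_\nu$ that holds the periods of $e^{-i\nu\Phi}\eta$ fixed as the $z_i$ move. Add a potential $V(z)$ for any other force. Then (10) reduces to

$$
L=\frac2\kappa{\rm Re}\,(b,\nabla_te)-\frac1\kappa(b,b)+i(\psi,\nabla_t\psi)-\sum_{i<j}(\alpha_js_i+\alpha_is_j)\,\dot\phi_{ij}-V, \tag{13}
$$

where $\phi_{ij}=\arg(z_i-z_j)$. The sum comes from $\sum_i s_i a$. The self-term is evaluated on a copy of the world line displaced in a fixed direction, where it vanishes. As in [4], we add no independent anyonic phases.

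Eliminating $b=\nabla_te$ gives the kinetic energy $(\nabla_te,\nabla_te)/\kappa$. The fermions are parallel transported, so their only effect is to supply a connection on the spin states.

To compute it we use a standard result [15,16]. Let $U=\prod_i(\zeta-z_i)^{\lambda_i}$, where neither the $\lambda_i$ nor their sum is an integer. Then the twisted cohomology is spanned by the $N$ forms $U\,d\zeta/(\zeta-z_i)$, and their only relation is $dU\simeq0$. For $\lambda_i=-\alpha_i$ these forms are proportional to the derivatives $\nabla_{z_i}e$, so the kinetic metric is nondegenerate.

For $\lambda_i=\alpha_i/2$ the result describes the space $E=\mathcal H_{-1/2}$ dual to $\mathcal H_{1/2}$. In the flat frame it is spanned by

$$
\eta_i=\sqrt{\alpha_i}\;U\,\frac{d\zeta}{\zeta-z_i},\qquad \sum_i\sqrt{\alpha_i}\,\eta_i\simeq0 . \tag{14}
$$

In the frame (11) the factor $U$ is replaced by $|U|$, so these classes are single-valued functions of the positions. For $j\ne i$, partial fractions give

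$$
\frac{\partial\eta_i}{\partial z_j}=\frac{\alpha_j\eta_i-\sqrt{\alpha_i\alpha_j}\,\eta_j}{2(z_j-z_i)} .
$$

Also $\sum_j\partial\eta_i/\partial z_j$ is exact, by translation invariance. Therefore

$$
\nabla\eta_i=\frac12\sum_{j\ne i}\big(\alpha_j\eta_i-\sqrt{\alpha_i\alpha_j}\,\eta_j\big)\,d\ln(z_i-z_j). \tag{15}
$$

The operators $\int\eta\wedge\psi$, with $\eta\in E$, anticommute with one another and raise the spin by $\frac12$. With symmetric ordering, which respects parity, the spin states form the Fock space $\Lambda^\bullet E\otimes(\det E)^{-1/2}$. The square root is fixed by continuity from $G=0$.

Represent $\eta_i$ by a creation operator $c_i^\dagger$, with $\{c_i,c_j^\dagger\}=\delta_{ij}$, and put

$$
Q=\sum_i\sqrt{\alpha_i}\,c_i,\qquad d_{ij}=\sqrt{\alpha_j}\,c_i-\sqrt{\alpha_i}\,c_j,\qquad \hat s_i=s_i+\tfrac12c_i^\dagger c_i-\tfrac14 .
$$

The coefficient of $d\ln(z_i-z_j)$ in (15) is $\frac12d_{ij}^\dagger d_{ij}$. Its trace on $E$ is $\frac12(\alpha_i+\alpha_j)$, so the determinant contributes $-\frac14(\alpha_i+\alpha_j)$. The spin term in (13) contributes $i(\alpha_js_i+\alpha_is_j)\,d\phi_{ij}$, in which a real rescaling of the wave function turns $i\,d\phi_{ij}$ into $d\ln(z_i-z_j)$. Adding the three pieces,

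$$
\nabla=d+\sum_{i<j}\Omega_{ij}\,d\ln(z_i-z_j),\qquad
\Omega_{ij}=\alpha_j\hat s_i+\alpha_i\hat s_j-\tfrac12\sqrt{\alpha_i\alpha_j}\,\big(c_i^\dagger c_j+c_j^\dagger c_i\big). \tag{16}
$$

This connection is unitary in the position-dependent norm that follows from (12). Since $\{d_{ij},Q^\dagger\}=0$, it commutes with $Q$ and $Q^\dagger$. The relation in (14) tells us to divide by the image of $Q^\dagger$, and because $\{Q,Q^\dagger\}=\alpha$ this is the same as restricting to the kernel of $Q$.

*To all orders in the deficit angles, the Hamiltonian of $N$ slow superparticles is $-\frac12\nabla^2+V$, with the metric of (13) and the connection (16), acting on the $2^{N-1}$ spin states annihilated by $Q$.*

Mathematically, (16) is the Knizhnik–Zamolodchikov connection of $gl(1|1)$, familiar from the theory of the Alexander polynomial [17]. Its first two terms are the numerator of (1). The third interchanges a boson and a fermion, and is gravitino exchange.

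There is an independent check on this term. At first order in $G$ the interaction must commute with the flat-space supercharge $\sum_i\sqrt{m_i}\,c_i\propto Q$. Given the diagonal terms, this imposes two conditions on the one exchange coefficient. Both give $-\frac12\sqrt{\alpha_i\alpha_j}$.

Now add a spectator at $z_0$. We may use (14) to eliminate $\eta_0$, after which $\eta_1,\dots,\eta_N$ are independent and all $2^N$ spin states are physical. The connection for the original particles differs from (16) only by terms in $dz_i/(z_i-z_0)$, which vanish as the spectator recedes. Every level then occurs twice, with opposite statistics, and $Q$ relates the two. The second state can be reached, since taking the spectator around the system involves $\sum_i\Omega_{i0}$, whose exchange part is $-\frac12\sqrt{\alpha_0}\,(Q^\dagger c_0+c_0^\dagger Q)$.

*Hydrogen:*

For two particles put $z=z_1-z_2=|z|e^{i\phi}$. Shrinking the circles of the dumbbell, we find that the period of $e$ is

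$$
w=\int_{z_2}^{z_1}(\zeta-z_1)^{-\alpha_1}(\zeta-z_2)^{-\alpha_2}\,d\zeta\ \propto\ z^{1-\alpha}.
$$

Its modulus $r$ is the geodesic distance between the particles, and its phase is $(1-\alpha)\phi$ up to a constant. By (12) the kinetic energy is $\frac12\mu|\dot w|^2$, with

$$
\frac1\mu=\frac\kappa2\big(\cot\pi\alpha_1+\cot\pi\alpha_2\big). \tag{17}
$$

This becomes $1/m_1+1/m_2$ as $G\to0$. The operator $\frac12d_{12}^\dagger d_{12}$ has eigenvalues $0$ and $\alpha/2$, each occurring once in the kernel of $Q$. Hence

$$
\Omega_{12}=\alpha_1s_2+\alpha_2s_1\pm\frac\alpha4 .
$$

In an orthonormal spin basis the connection is $d+i\Omega_{12}\,d\phi$. On the partial wave $e^{in\phi}$ the Hamiltonian is then

$$
-\frac1{2\mu}\Big(\partial_r^2+\frac1r\partial_r-\frac{l^2}{r^2}\Big)+V(r),\qquad l=\frac{n+\Omega_{12}}{1-\alpha}, \tag{18}
$$

which proves (2).

The Coulomb potential can also be found exactly, because electrostatics in two dimensions is conformally invariant. Charges $\pm q$ spread on small circles of coordinate radii $\varepsilon_i$ have energy $(q^2/4\pi)\ln(|z|^2/\varepsilon_1\varepsilon_2)$. The proper radii must be held fixed, and by (11) they are proportional to $\varepsilon_1^{1-\alpha_1}|z|^{-\alpha_2}$ and $\varepsilon_2^{1-\alpha_2}|z|^{-\alpha_1}$. Using $r\propto|z|^{1-\alpha}$ we get, up to a constant,

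$$
V=g\ln r,\qquad g=\frac{q^2}{4\pi}\Big(\frac1{1-\alpha_1}+\frac1{1-\alpha_2}\Big). \tag{19}
$$

The photino term discussed in [4] is of order $V'/m$. That is smaller than $g$ by one power of the velocity, so it drops out in our limit.

Let $f_k(|l|)$ be the $k$th eigenvalue of $-\frac12(\partial_x^2+x^{-1}\partial_x-l^2x^{-2})+\ln x$, with regular behavior at the origin. Rescaling $r=x/\sqrt{\mu g}$ gives the spectrum

$$
E_{k,n,\pm}=E_0+g\,f_k(|l_\pm|), \tag{20}
$$

where $E_0$ is common to all levels. By the min–max principle, $f_k$ increases strictly with $|l|$. So the two towers are split exactly when $|l_+|\ne|l_-|$.

As an example, give both multiplets spins $0$ and $\frac12$. Rule (1) shifts $n$ by $0$, $\alpha_1/2$, $\alpha_2/2$ and $\alpha/2$ in the four spin states. With a distant spectator present, so that all four states exist, the correct shifts are $0$, $0$, $\alpha/2$ and $\alpha/2$. Each equal pair consists of a boson and a fermion.

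As $\alpha_1\to0$, equation (2) becomes $l=(n+\alpha_2\hat s_1)/(1-\alpha_2)$. This is the heavy-proton result of [4], and we confirm the splitting found there between electron and selectron orbits. In this limit, however, $Q$ acts on the proton alone, as it does for supersymmetric atoms in flat space [18]. The partner of an electron bound to a proton is an electron bound to a sproton. The splitting is a gravitational fine structure between two supermultiplets, and (20) gives its value for any masses.

We close by stating the limits of the argument. As graded Poisson bracket relations, (8) and the vanishing brackets of $\Theta$ with the masses and energy hold for any localized matter. Their quantum form assumes that the matter can be quantized with the constraints, the reality conditions and (4) intact outside the discs. We have not constructed an ultraviolet completion. A massless photon is not confined to a disc, so for the Coulomb atom we have established the degeneracy only for slow motion, where the quantization is explicit. The argument also needs $u_A-1$ to be invertible. It therefore does not cover the extended-supersymmetry vortices of [3], for which an Aharonov–Bohm phase cancels half of the obstruction.

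**References**

1. E. Witten, *Int. J. Mod. Phys.* **A10**, 1247 (1995).
2. M. Henneaux, *Phys. Rev.* **D29**, 2766 (1984).
3. K. Becker, M. Becker and A. Strominger, *Phys. Rev.* **D51**, 6603 (1995).
4. L. Cornalba and F. Wilczek, *Mass Splittings From Symmetry Obstruction*, hep-th/9706014.
5. G. 't Hooft, *Commun. Math. Phys.* **117**, 685 (1988); P. de Sousa Gerbert, *Nucl. Phys.* **B346**, 440 (1990); J. Louko and H.-J. Matschull, gr-qc/0103085.
6. K. Koehler, F. Mansouri, C. Vaz and L. Witten, *Nucl. Phys.* **B341**, 167 (1990) and **B348**, 373 (1991); S. Kim and F. Mansouri, hep-th/9511215.
7. P. Valtancoli, hep-th/9711172.
8. G. Barnich, L. Donnay, J. Matulich and R. Troncoso, arXiv:1407.4275.
9. E. Witten, *Nucl. Phys.* **B311**, 46 (1988); A. Achúcarro and P. Townsend, *Phys. Lett.* **B229**, 383 (1989).
10. W. Goldman, *Invent. Math.* **85**, 263 (1986); M. Kita and M. Yoshida, *Math. Nachr.* **166**, 287 (1994).
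11. F. Bais, P. van Driel and M. de Wild Propitius, *Nucl. Phys.* **B393**, 547 (1993); F. Bais, N. Muller and B. Schroers, hep-th/0205021.
12. L. Mezincescu and P. Townsend, *SIGMA* **7**, 005 (2011).
13. A. Bellini, M. Ciafaloni and P. Valtancoli, hep-th/9511207; G. Papageorgiou and B. Schroers, arXiv:0907.2880; E. Bergshoeff and J. Rosseel, arXiv:1604.08042.
14. M. Troyanov, *Enseign. Math.* **32**, 79 (1986).
15. P. Deligne and G. Mostow, *Publ. Math. IHÉS* **63**, 5 (1986); W. Thurston, *Geom. Topol. Monogr.* **1**, 511 (1998).
16. H. Esnault, V. Schechtman and E. Viehweg, *Invent. Math.* **109**, 557 (1992).
17. L. Rozansky and H. Saleur, *Nucl. Phys.* **B376**, 461 (1992).
18. T. Rube and J. Wacker, *J. Math. Phys.* **52**, 062102 (2011); S. Behbahani, M. Jankowiak, T. Rube and J. Wacker, arXiv:1009.3523.
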